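\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\GLm}{GL_m({\mathbb A}_{\mathbb Q})}
\newcommand{\dd}{\,{\rm d}}

\title{A short proof of a Linnik-type bound\\ for automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

\subsection{From Linnik's problem to modular forms}

Linnik \cite{Lin} showed that every reduced residue class modulo $q$ contains
a prime smaller than a fixed power of $q$. More generally, a problem of
Linnik's type concerns an event known to occur infinitely often, and asks how
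soon it must occur for the first time.

One such event is the appearance of a negative Hecke eigenvalue. For a
holomorphic newform of weight $k$ on $\Gamma_0(N)$, Iwaniec, Kohnen, and
Sengupta \cite{IKS} found a negative eigenvalue of index
$n\ll (k^2N)^{29/60}$. The exponent was lowered to $9/20$ by Kowalski, Lau,
Soundararajan, and Wu \cite{KLSW}, and to $3/8$ by Matom\"aki \cite{Mat}.
Maass forms are treated in \cite[Chapter 3]{Qu} and \cite{LNTW}, and a recent
Omega result is due to Lamzouri \cite{Lam}. The upper bounds exploit the Hecke
relation $\lambda(p)^2=\lambda(p^2)+1$, which is special to degree two.

\subsection{The problem for automorphic $L$-functions}

Throughout, $m\geq 2$, and $\pi$ is an irreducible unitary cuspidal
representation of $\GLm$. We write $s=\sigma+it$. For $\sigma>1$, the
$L$-function of $\pi$ and its completion are
\begin{align}
L(s,\pi)&=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_\pi(p,j)}{p^s}\Big)^{-1}
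=\sum_{n=1}^\infty\frac{\lambda_\pi(n)}{n^s},\label{euler}\\
\Phi(s,\pi)&=L(s,\pi)\prod_{j=1}^m\GR(s+\mu_j),
\qquad \GR(s)=\pi^{-s/2}\Gamma(s/2),\label{complete}
\end{align}
where $\mu_1,\dots,\mu_m$ are the Archimedean parameters of $\pi$. If $N_\pi$
denotes the arithmetic conductor, the analytic conductor of Iwaniec and Sarnak
is
\[
Q_\pi(t)=N_\pi\prod_{j=1}^m(3+|it+\mu_j|),\qquad Q_\pi=Q_\pi(0).
\]

Suppose that all $\lambda_\pi(n)$ are real. The main theorem of Qu's thesis
\cite[Theorem 4.15]{Qu} states that $\lambda_\pi(n)<0$ for some
\begin{equation}\label{qu}
n\ll_{m,\varepsilon}Q_\pi^{m/2+\varepsilon}.
\end{equation}
Liu, Qu, and Wu \cite{LQW} later reduced the exponent to $1+\varepsilon$, and
we know of no better bound for general $m$. We give a short proof of the
following theorem, which contains both results and has no $\varepsilon$.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it Let $\pi$ be an irreducible unitary cuspidal
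representation of $\GLm$, $m\geq 2$, whose coefficients $\lambda_\pi(n)$ are
all real. Then $\lambda_\pi(n)<0$ for some
\[
n\leq C_m\,Q_\pi,
\]
where $C_m$ depends on $m$ alone. This applies to every self-contragredient
$\pi$.}
\medskip

The same bound follows for the first negative coefficient of $-L'/L$; see
Corollary~\ref{logder}.

\subsection{Earlier methods and comments}

Qu obtains \eqref{qu} by estimating a weighted sum of the $\lambda_\pi(n)$
from both sides. The upper bound comes from a contour shift and the uniform
convexity bound of Harcos \cite{Har}. Most of the work lies in the lower
bound, for which one proves
\[
|\lambda_\pi(p)|+\cdots+|\lambda_\pi(p^m)|\geq 1/m\qquad(p\nmid N_\pi)
\]
and then counts primes. This inequality is deduced from Brumley's lower bound
for Rankin--Selberg coefficients \cite{Bru} by two applications of Newton's
identities. In \cite{LQW} the upper bound is sharpened by smoothing, while the
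lower bound still comes from the local factors. (We report on \cite{LQW} from
memory; nothing below depends on it.)

Our proof keeps the contour shift and discards the rest. It needs no lower
bound for coefficients, no counting of primes, and no uniform estimate inside
the critical strip. The idea is that a Dirichlet polynomial with non-negative
coefficients attains its maximum modulus on any vertical line at the real
point. On the line $\sigma=-3/2$, however, the functional equation shows that
$|L(s,\pi)|$ grows like $Q_\pi(t)^2$. The two facts conflict once $L(s,\pi)$
is approximated by a weighted partial sum, and this takes only $O(Q_\pi(t))$
terms.

The tools are classical. The argument is a finite version of the usual proof
of infinitely many sign changes, in which Landau's theorem makes a series with
non-negative coefficients converge everywhere; see Knopp, Kohnen, and
Pribitkin \cite{KKP}. That such convergence is incompatible with a functional
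equation of positive degree is familiar from the theory of the Selberg class;
compare Conrey and Ghosh \cite{CG}. The approximation is by Riesz means
\cite{HR}, and the device of working on lines where the gamma quotient is
elementary appears in Rademacher \cite{Rad}.

From now on, implied constants depend only on $m$, unless a subscript $\pi$ is
shown.

\section{Automorphic $L$-functions: basic properties}

We take two foundational facts from the theory of automorphic forms, and
nothing else. Both are reviewed in \cite[\S 5.12]{IK}.

\begin{lemma}[Jacquet--Shalika \cite{JS}]\label{JS}
The product and the series in \eqref{euler} are absolutely convergent when
$\sigma>1$.
\end{lemma}

\begin{lemma}[Godement--Jacquet \cite{GJ}]\label{GJ}
The function $\Phi(s,\pi)$ extends to an entire function which is bounded in
each vertical strip of finite width, and
\[
\Phi(s,\pi)=\varepsilon_\pi N_\pi^{1/2-s}\,\Phi(1-s,\tilde\pi),
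\qquad |\varepsilon_\pi|=1.
\]
\end{lemma}

As $\pi$ is unitary, the local parameters of the contragredient $\tilde\pi$
are the complex conjugates of those of $\pi$. Hence the $\lambda_\pi(n)$ are
real if $\pi\cong\tilde\pi$, and for every $\pi$ the functional equation gives
\begin{equation}\label{fe}
|\Phi(s,\pi)|=N_\pi^{1/2-\sigma}\,|\Phi(1-\bar s,\pi)|.
\end{equation}
By Lemma \ref{JS}, the power series of $\prod_j(1-\alpha_\pi(p,j)X)^{-1}$
converges for $|X|<1/p$, so that $|\alpha_\pi(p,j)|\leq p$. The Euler product
then yields
\begin{equation}\label{right}
\zeta(3/2)^{-m}\leq |L(s,\pi)|\leq\zeta(3/2)^m\qquad(\sigma\geq 5/2).
\end{equation}
Also, by the triangle inequality,
\begin{equation}\label{shift}
Q_\pi(t+v)\leq(1+|v|)^m\,Q_\pi(t)\qquad(t,v\in\mathbb R).
\end{equation}

Reflecting \eqref{right} gives the size of $L(s,\pi)$ on two lines to the left
of the critical strip.

\begin{lemma}\label{left}
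For all real $t$,
\begin{equation}\label{upper}
L(-\tfrac32+it,\pi)\ll Q_\pi(t)^2,\qquad L(-\tfrac52+it,\pi)\ll Q_\pi(t)^3.
\end{equation}
If $|it+\mu_j|\geq 2$ for every $j$, then also
\begin{equation}\label{lower}
|L(-\tfrac32+it,\pi)|\gg Q_\pi(t)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\frac12-k+it$ with $k=2$ or $3$, so that $1-\bar s=s+2k$. From
\eqref{fe} and the recurrence $\GR(z+2)=\frac{z}{2\pi}\GR(z)$ we get the
identity
\[
|L(s,\pi)|=|L(s+2k,\pi)|\;N_\pi^k\prod_{j=1}^m\prod_{r=0}^{k-1}
\frac{|s+2r+\mu_j|}{2\pi},
\]
which persists by continuity at poles of the gamma factors. Here
$|L(s+2k,\pi)|\asymp 1$ by \eqref{right}. Put $y_j=|it+\mu_j|$. Each
$|s+2r+\mu_j|$ differs from $y_j$ by at most $|\frac12-k+2r|\leq k-\frac12$.
It is therefore at most $3+y_j$, which proves \eqref{upper}. If $k=2$ and
$y_j\geq 2$, it is at least $y_j-\frac32\geq(3+y_j)/10$, which proves
\eqref{lower}.
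\end{proof}

\section{The first negative coefficient of $L(s,\pi)$}

For $x\geq 1$, define the Dirichlet polynomial
\[
D_x(s)=\sum_{n\leq x}\frac{\lambda_\pi(n)}{n^s}
\Big(1-\frac{n^2}{x^2}\Big)^{\ell},\qquad \ell=3m+1.
\]

\begin{lemma}\label{approx}
For $x\geq 1$ and $s=-\frac32+it$, we have
\[
D_x(s)=L(s,\pi)+O\big(Q_\pi(t)^3/x\big).
\]
\end{lemma}

\begin{proof}
The Mellin transform of the weight is the beta integral
\[
W(z)=\int_0^1(1-u^2)^\ell u^{z-1}\dd u
=\frac{2^\ell\,\ell!}{z(z+2)\cdots(z+2\ell)},
\]
and Mellin inversion gives
\[
D_x(s)=\frac1{2\pi i}\int_{4-i\infty}^{4+i\infty}L(s+z,\pi)\,x^z\,W(z)\dd z.
\]
We move the contour to $\Re z=-1$. To justify this, fix $\pi$ and consider
$L(w,\pi)/(w+3)^{3m}$ in the strip $|\Re w|\leq\frac52$. It is holomorphic and
of finite order there, by Lemma~\ref{GJ} and because $1/\Gamma$ is entire of
order one. It is bounded on both edges by \eqref{right} and \eqref{upper},
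hence throughout by the Phragm\'en--Lindel\"of principle. So, for fixed $\pi$,
$s$ and $x$, the integrand decays at least like $|\Im z|^{-2}$, uniformly in
$-1\leq\Re z\leq 4$.

The only pole crossed is that of $W$ at $z=0$, and it contributes $L(s,\pi)$.
By \eqref{upper} and \eqref{shift}, the new integral is
\[
\ll\frac1x\int_{-\infty}^\infty\frac{Q_\pi(t+v)^3}{(1+|v|)^{3m+2}}\dd v
\ll\frac{Q_\pi(t)^3}{x}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\pi$ be an irreducible unitary cuspidal representation of $\GLm$,
$m\geq 2$, whose coefficients $\lambda_\pi(n)$ are all real. Then
$\lambda_\pi(n)<0$ for some $n\leq C_mQ_\pi$, where $C_m$ depends on $m$
alone. This applies to every self-contragredient $\pi$.
\end{theorem}

\begin{proof}
Let $K\geq 1$, put $x=K^3Q_\pi$, and suppose that $\lambda_\pi(n)\geq 0$ for
all $n\leq x$. It suffices to show that $K\ll 1$.

The function $Q_\pi(t)$ is continuous and unbounded, so $Q_\pi(t_0)=KQ_\pi$
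for some real $t_0$. For each $j$, at most one of the $m+1$ numbers
$t=t_0,\,t_0+4,\dots,t_0+4m$ satisfies $|it+\mu_j|<2$. One of them therefore
has $|it+\mu_j|\geq 2$ for every $j$. Fix this $t$. Then \eqref{lower} holds,
and $Q_\pi(t)\asymp KQ_\pi$ by \eqref{shift}.

Since the coefficients of $D_x$ are non-negative,
\[
|D_x(-\tfrac32+it)|\leq D_x(-\tfrac32).
\]
Apply Lemma \ref{approx} to both sides. The errors are
$O(K^3Q_\pi^3/x)=O(Q_\pi^2)$, so Lemma \ref{left} gives
\[
K^2Q_\pi^2\ll|L(-\tfrac32+it,\pi)|\leq|L(-\tfrac32,\pi)|+O(Q_\pi^2)\ll Q_\pi^2.
\]
Thus $K\ll 1$, with a constant depending only on $m$.
\end{proof}

\section{The first negative coefficient of $-L'/L$}

The Dirichlet coefficients of $-\frac{L'}{L}(s,\pi)$ are $\Lambda(n)a_\pi(n)$,
where $\Lambda$ is the von Mangoldt function and
$a_\pi(p^k)=\sum_j\alpha_\pi(p,j)^k$. Qu observed in
\cite[Theorem 5.12]{Qu} that a bound for the first negative $\lambda_\pi(n)$
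carries over to this sequence. We include the deduction.

\begin{corollary}\label{logder}
If all $\Lambda(n)a_\pi(n)$ are real, then $\Lambda(n)a_\pi(n)<0$ for some
$n\leq C_mQ_\pi$.
\end{corollary}

\begin{proof}
By multiplicativity and the identity
\[
\sum_{k\geq 0}\lambda_\pi(p^k)X^k
=\exp\Big(\sum_{k\geq 1}\frac{a_\pi(p^k)}{k}X^k\Big),
\]
each $\lambda_\pi(n)$ is a polynomial with non-negative coefficients in the
numbers $a_\pi(p^k)$ with $p^k\mid n$. In particular it is real, and Theorem
\ref{main} provides $n\leq C_mQ_\pi$ with $\lambda_\pi(n)<0$. Some prime power
$p^k$ dividing this $n$ must then have $a_\pi(p^k)<0$.
\end{proof}

\end{document}
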